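# Half-filled Holstein–Hubbard model on any lattice: a perturbation study with rigorous error bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

The half-filled Holstein–Hubbard model is studied on an arbitrary lattice of bounded coordination number. The second-order Lang–Firsov (LF) ground-state energy is proved to be correct up to a third-order remainder, uniformly in the lattice size and the phonon frequency. When the polaron energy $E_p$ is large compared with the hopping $t$, a suitable Coulomb repulsion $U$ is shown to multiply the kinetic energy by at least $2-o(1)$, on every lattice and at every phonon frequency. The constant 2 is optimal. For a strongly narrowed polaron band the position and height of the peak are determined. The enhancement factor tends to 4 for two sites and to $4\ln 2$ for the infinite chain. For the two-site two-electron model, the initial rise of the kinetic energy with $U$ is proved for every nonzero electron-phonon ($e$-ph) coupling and every value of the adiabaticity parameter.

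## 1. Introduction

In the Holstein model [1] with a Hubbard term, electrons are slowed down by lattice deformations and by their mutual repulsion, but the two effects do not simply add. Chatterjee and Das [2] carried a perturbation series in a variational LF [3] basis to the eighth order for two electrons on two sites. For several parameter sets they found that the magnitude $K$ of the kinetic energy grows with $U$, passes through a peak and then falls. At large $U$ they found a plateau on which $K$ hardly depends on the $e$-ph coupling. They judged the accuracy by comparing successive orders and by comparison with exact diagonalization.

The two-site problem has since been solved by continued fractions [4] and by coherent-state expansions [5], and diagonalized far into the adiabatic regime [6]. These solutions are evaluated numerically, one parameter set at a time. Larger half-filled systems have been treated numerically, for example in one and in infinitely many dimensions [7,8]. On a general lattice the main analytical tool is the formal strong-coupling expansion [9,10]. Han, Kivelson and Yao [11] give its second order for all phonon frequencies $\omega$ and estimate its range of validity from representative higher-order terms.

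Rigorous work on the model [12] concerns the uniqueness, spin and order of the ground state. General error bounds for effective Hamiltonians [13] need a hopping that is small compared with the gap of the atomic problem. Here that gap is $\min(\omega,|U-2E_p|)$, so such bounds apply neither to slow phonons nor at the peak.

Our aim is to prove the behaviour seen in Ref. [2] and to extend it from two sites to any number of sites in any dimension. We derive an error bound, Eq. (10), which does not require $t$ to be smaller than this gap. From it we obtain the doubling of $K$ on every lattice, Eq. (25), the shape and height of the peak, Eqs. (27) and (28), and the plateau, Eq. (29). A separate argument proves the initial rise on two sites at all couplings, Eq. (30).

The second-order coefficients used below are those of Refs. [9–11], and the leading terms of Eqs. (27) and (29) are what those formal theories predict. To our knowledge the error bounds and the inequalities (25) and (30) are new. Our lower bound on the energy is a sum of squares, an approach to perturbation theory developed for fermions by Hastings [14]. The upper bound uses a local Schrieffer–Wolff rotation [13], and the two-site argument adapts Ginibre's duplication method [15].

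## 2. Model Hamiltonian and formalism

Consider a finite simple graph with an even number $L$ of sites and with $N_b$ bonds $\ell=\langle xy\rangle$. Each site has between 1 and $z$ neighbours. There are $L$ electrons, and

$$
H=-t\sum_{\langle xy\rangle}(h_{xy}+h_{yx})+U\sum_x n_{x\uparrow}n_{x\downarrow}+g\omega\sum_x n_x(b_x+b_x^\dagger)+\omega\sum_x b_x^\dagger b_x , \tag{1}
$$

where $h_{xy}=\sum_\sigma c^\dagger_{x\sigma}c_{y\sigma}$. We take $t,g,\omega>0$ and $U\ge0$, and write $E_p=g^2\omega$. The ground-state energy is $E$, and $-K$ is the expectation of the hopping term in any ground state. All constants $C,C_1,C_2$, and those implied by $O(\cdot)$, depend on $z$ only.

The model of Ref. [2] also has an inter-site repulsion $V$ and two couplings $g_1,g_2$. Up to a constant and a shift of its decoupled oscillator, it is the case $L=2$ of (1) with $U\to U-V$ and $g=|g_1-g_2|$.

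Put $q_x=n_x-1$, $s=|U-2E_p|$ and $\Delta=s+2E_p$. On the *Mott side*, $U\ge2E_p$, let $\pi_x=q_x^2$. On the *bipolaron side*, $U<2E_p$, let $\pi_x=1-q_x^2$. We call a site with $\pi_x=1$ a defect. The LF transformation with $R=g\sum_x n_x(b_x^\dagger-b_x)$ gives

$$
e^RHe^{-R}=E_{\rm at}+H_0+T,\qquad E_{\rm at}=-E_pL+\tfrac12\min(U-2E_p,0)\,L, \tag{2}
$$

$$
H_0=\omega\mathcal N+\frac s2\sum_x\pi_x,\qquad T=\sum_\ell T_\ell,\qquad T_\ell=-t\left(h_{xy}e^{ik\cdot p}+{\rm h.c.}\right). \tag{3}
$$

Here $\mathcal N=\sum_x b_x^\dagger b_x$ and $p_x=i(b_x-b_x^\dagger)$. The vector $k$ of the hop is defined by $k\cdot p=g(p_x-p_y)$, so $|k|^2=2g^2$.

An operator $M$ is said to *flip* the site $x$ if $\pi_xM+M\pi_x=M$. Every hop flips both ends of its bond. If $M$ flips $x$, or if $M=\pi_xM$, then for normalized $\psi$

$$
|\langle\psi,M\psi\rangle|\le2\|M\|\,\|\pi_x\psi\| . \tag{4}
$$

We represent states as functions $\psi(p)$, with values in the electronic space, that are square integrable for the standard Gaussian measure. The phonon vacuum is the constant 1, and $b_x^\dagger b_x=\mathcal N_x=-\partial_x^2+p_x\partial_x$, where $\partial_x=\partial/\partial p_x$. A bar denotes the Gaussian average. For a matrix function $M(p)$ with bounded derivatives, integration by parts gives

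$$
\langle\psi,(\mathcal N_xM)\psi\rangle=\langle\partial_x\psi,(\partial_xM)\psi\rangle+\langle\psi,(\partial_xM)\partial_x\psi\rangle , \tag{5}
$$

where the operators inside parentheses act on $M$ alone. We also use Mehler's formula

$$
e^{-\tau\omega\mathcal N}e^{i\xi\cdot p}=\exp\left[i\alpha\,\xi\cdot p-\tfrac12|\xi|^2(1-\alpha^2)\right],\qquad \alpha=e^{-\omega\tau}. \tag{6}
$$

For $s>0$ define

$$
w(\tau)=e^{-s\tau-g^2(1-\alpha^2)},\qquad \varphi=\int_0^\infty w\,d\tau,\qquad f_{1,2}=\int_0^\infty e^{-s\tau-2g^2(1\mp\alpha)}d\tau . \tag{7}
$$

The inequalities $\min(\omega\tau,\frac34)\le1-\alpha^2\le\min(1,2(1-\alpha))$ and $1-\alpha\le\omega\tau$ give

$$
\frac1\Delta\le f_1\le\varphi\le\frac2\Delta+\frac{e^{-3g^2/4}}s,\qquad e^{-g^2}\le s\varphi\le1,\qquad f_2\le e^{-g^2}\varphi . \tag{8}
$$

The effective electronic Hamiltonian is

$$
H_{\rm eff}=\frac s2\sum_x\pi_x-t^2W,\qquad W=\sum_\ell W_\ell,\qquad W_\ell=f_1D_\ell+f_2(h_{xy}^2+h_{yx}^2). \tag{9}
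$$

Here $D_\ell=h_{xy}h_{yx}+h_{yx}h_{xy}=1-q_xq_y-4\,\mathbf S_x\cdot\mathbf S_y$, and $h_{xy}^2=2c^\dagger_{x\uparrow}c^\dagger_{x\downarrow}c_{y\downarrow}c_{y\uparrow}$ moves a pair. Let $E_{\rm eff}$ be its lowest eigenvalue. In the rest of this section we prove that

$$
\boxed{\ |E-E_{\rm at}-E_{\rm eff}|\le CN_b\,t^3\varphi^2\ } \tag{10}
$$

The proof treats $s$ in (3) as a free parameter. It uses only that $s>0$, and that $s\le2E_p$ on the bipolaron side. By (8), the bound stays finite as $\omega\to0$ at fixed $E_p$.

*Defects in the effective model.* Let $A$ be the largest eigenvalue of $W$ among states without defects. Since $W$ commutes with every $\pi_x$, we may consider the states whose defects form a given set $\Gamma$. Deleting the terms $W_\ell$ that touch $\Gamma$ changes $W$ by at most $C\varphi|\Gamma|$, and what remains does not act on $\Gamma$.

The set $\Gamma$ holds exactly $|\Gamma|$ electrons, and $|\Gamma|$ is even on the bipolaron side. These electrons can therefore be rearranged within $\Gamma$ so that no defect is left. Restoring the deleted terms, we find $W\le A+C\varphi|\Gamma|$ on the states considered. Hence there is a constant $C_1$ such that

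$$
\min{\rm spec}\Big(\frac{s_1}2\sum_x\pi_x-t^2W\Big)=-t^2A\qquad\text{for all } s_1\ge C_1t^2\varphi . \tag{11}
$$

*A sum of squares.* For each bond define

$$
\gamma=(\omega\mathcal N+s)^{-1}e^{ik\cdot p}=\int_0^\infty w\,e^{i\alpha k\cdot p}d\tau,\qquad G_\ell=-t\,(h_{xy}\gamma+{\rm h.c.}), \tag{12}
$$

and let $G_x=\sum_{\ell\ni x}G_\ell$. Then $|\gamma|\le\varphi$, and $(\omega\mathcal N+s)G_\ell=T_\ell$ as matrix functions. We have the exact identity

$$
\langle\psi,(H_0+T+Q)\psi\rangle=\sum_x\Big[\omega\|\partial_x\psi+(\partial_xG_x)\psi\|^2+\frac s2\|\pi_x(1+G_x)\psi\|^2\Big], \tag{13}
$$

$$
Q=\sum_x\Big[\omega(\partial_xG_x)^2+\frac s2G_x\pi_xG_x\Big]. \tag{14}
$$

Indeed, the cross terms of the first squares add up to $\sum_\ell\omega(\mathcal NG_\ell)$ by (5). Those of the second squares add up to $\sum_\ell sG_\ell$, because $G_x$ flips $x$.

Inserting (12), we write $Q$ as a sum of at most $CN_b$ terms $t^2M\int e^{i\xi\cdot p}d\mu_j$. In each term $M$ is an electronic operator with $\|M\|\le C$, and $\xi=\alpha k+\alpha'k'$, where $k,k'$ belong to two hops whose bonds share a site. Primes on $\alpha$ and $w$ refer to a second variable $\tau'$. The two measures are

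$$
d\mu_1=E_p\,\alpha\alpha'ww'\,d\tau\,d\tau',\qquad d\mu_2=s\,ww'\,d\tau\,d\tau' . \tag{15}
$$

To estimate them, put $v=1-\alpha$ and $Y=s\tau+g^2v$. Then

$$
w\le e^{-Y},\qquad dY=(s+E_p\alpha)\,d\tau,\qquad (s+E_p)v\le\omega Y .
$$

In particular $\int\alpha w\,d\tau\le\min(\varphi,1/E_p)$, so both total masses $|\mu_j|$ are at most $\varphi$. With $\kappa=\omega^{1/2}\varphi^{3/2}$ and $\int_0^\infty Ye^{-Y}dY=1$, we also get

$$
\int gv\,d\mu_j\le\frac{g\omega\varphi}{s+E_p}\le\sqrt2\,\kappa,\qquad \frac{|\mu_1|}g\le\kappa,\qquad \frac{|\mu_2|}g\le\sqrt2\,\kappa\ \ \text{if } s\le2E_p . \tag{16}
$$

The bound on the masses gives $\|Q\|\le CN_bt^2\varphi$.

From now on $\psi$ is a normalized ground state of $H_0+T$. A trial state without defects or phonons shows that $\langle H_0+T\rangle\le0$. Equation (13) with $t$ doubled gives $H_0+2T\ge-4Q$. Together these imply

$$
\langle H_0\rangle\le CN_bt^2\varphi . \tag{17}
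$$

*Lower bound.* We now show that $\langle Q\rangle$ is at most $t^2\langle W\rangle$, up to the error allowed in (10). For a set $\Gamma$ of sites let

$$
\eta_\Gamma=\sum_{x\in\Gamma}\Big(\omega\|\partial_x\psi\|^2+\frac s2\|\pi_x\psi\|^2\Big)
$$

be its share of $\langle H_0\rangle$. For $\xi$ supported in $\Gamma$, consider

$$
\Lambda=\omega\int_0^\infty\left(e^{-\tau\omega\mathcal N}e^{i\xi\cdot p}-e^{-|\xi|^2/2}\right)d\tau .
$$

It solves $\mathcal N\Lambda=e^{i\xi\cdot p}-e^{-|\xi|^2/2}$, and by (6)

$$
|\nabla\Lambda|\le|\xi|\int_0^1e^{-|\xi|^2(1-\alpha)/2}d\alpha\le m(\xi)\equiv\min(|\xi|,2/|\xi|).
$$

Applying (5) to $M\Lambda$, with $M$ electronic, we obtain

$$
\big|\langle M(e^{i\xi\cdot p}-e^{-|\xi|^2/2})\rangle\big|\le2\|M\|\,m(\xi)\,(\eta_\Gamma/\omega)^{1/2}. \tag{18}
$$

Since $\pi_x+\pi_y\le2$, the terms of $Q$ with both hops on the same bond $\ell$ are together bounded above by

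$$
Q_\ell=\omega\sum_{x\in\ell}(\partial_xG_\ell)^2+sG_\ell^2 .
$$

This operator has an expansion of the same form as $Q$. Its Gaussian average is $\overline{Q_\ell}=\overline{G_\ell T_\ell}=t^2W_\ell$, because $\overline{\gamma e^{\mp ik\cdot p}}=f_{1,2}$.

We claim that each term of $Q_\ell-\overline{Q_\ell}$, and each term of $Q$ on two different bonds, has an expectation of modulus at most

$$
Ct^2\varphi^{3/2}\eta_\Gamma^{1/2}, \tag{19}
$$

where $\Gamma$ consists of the two or three sites involved. For a term whose average has been subtracted, (18) shows that it is enough to have $\int m(\xi)\,d\mu_j\le C\kappa$. There are three cases.

(a) *A hop and its reverse*, $k'=-k$. Here $m(\xi)\le\sqrt2\,g(v+v')$, and (16) applies to both measures.

(b) *A pair hop*, $k'=k$. Here $g\alpha\le|\xi|\le3g$. Treating $v\le\frac12$ and $v>\frac12$ separately gives
$$m(\xi)\le4/g+6gv .$$
Now (16) settles the $\mu_1$ terms, and also the $\mu_2$ terms on the bipolaron side. On the Mott side the pair operators obey $M=\pi_xM$. There (4) gives (19) for the $\mu_2$ terms, since $|\mu_2|s^{-1/2}=s^{1/2}\varphi^2\le\varphi^{3/2}$.

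(c) *Two different bonds.* Here $M$ flips the two outer sites, so (4) settles the $\mu_2$ terms as in (b). We again have $g\alpha\le|\xi|\le3g$, which settles the $\mu_1$ terms apart from their averages. Since $|k\cdot k'|=g^2$, we have $ww'e^{-|\xi|^2/2}\le e^{-g^2-s(\tau+\tau')}$. Therefore
$$
\int e^{-|\xi|^2/2}d\mu_1\le\frac{E_pe^{-g^2}}{(s+\omega)^2}\le\frac{g^2(1+2g^2)e^{-g^2}}\Delta\le\frac{Ce^{-g^2/2}}{\Delta}\le Cs^{1/2}\varphi^{3/2},
$$
where the last step uses (8). Equation (4) then gives (19) for the averages too.

Each site occurs in at most $C$ terms. Summing (19) with the Cauchy–Schwarz inequality and (17), we find

$$
\langle Q\rangle\le t^2\langle W\rangle+CN_bt^3\varphi^2 . \tag{20}
$$

In (13) we now drop the first squares and reduce the coefficient $s$ of the second squares to $s_1=\min(s,C_1t^2\varphi)$. Since $\|\pi_x(1+G_x)\psi\|^2\ge\langle\pi_x\rangle-Ct\varphi$, we get

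$$
E-E_{\rm at}\ge\Big\langle\frac{s_1}2\sum_x\pi_x-t^2W\Big\rangle-CN_bt^3\varphi^2 .
$$

By (11) the expectation on the right is at least $E_{\rm eff}$. This is the lower half of (10).

*Upper bound.* If $t\varphi>1$, the upper half follows from $E\le E_{\rm at}$ and $|E_{\rm eff}|\le CN_bt^2\varphi$. So let $t\varphi\le1$.

Let $\Phi$ be the product of the phonon vacuum and a ground state of $H_{\rm eff}$ with definite values of all $\pi_x$. Then $H_0\Phi=E_0\Phi$ for some $E_0$. Let $\Pi_\ell$ project on the vacuum of the two oscillators of $\ell$. When $s\ge C_1t^2\varphi$, we choose $\Phi$ without defects, as (11) permits, and include the factor $(1-\pi_x)(1-\pi_y)$ in $\Pi_\ell$. The trial state is $e^S\Phi$, with

$$
S=\sum_\ell S_\ell,\qquad S_\ell=\Pi_\ell G_\ell-G_\ell\Pi_\ell .
$$

The operator $S_\ell$ is anti-Hermitian and $\|S_\ell\|\le Ct\varphi$. From $[\omega\mathcal N,G_\ell\Pi_\ell]=(T_\ell-sG_\ell)\Pi_\ell$ and $s\varphi\le1$, we see that $[H_0,S_\ell]$ acts on $\ell$ only and has norm at most $Ct$. These operators are even in the fermions, so those on disjoint bonds commute. The third derivative of $e^{-\lambda S}(H_0+\lambda T)e^{\lambda S}$ on $0\le\lambda\le1$ therefore has norm at most $CN_bt^3\varphi^2$.

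In the Taylor expansion, the first-order terms and all cross terms between different bonds have zero expectation in $\Phi$, because they flip some site. Thus

$$
E-E_{\rm at}\le E_0+\sum_\ell\Big[2\,{\rm Re}\langle T_\ell\Phi,S_\ell\Phi\rangle+\langle S_\ell\Phi,(H_0-E_0)S_\ell\Phi\rangle\Big]+CN_bt^3\varphi^2. \tag{21}
$$

If $s\ge C_1t^2\varphi$, then $S_\ell\Phi=-G_\ell\Phi$, and $H_0-E_0$ acts on this vector as $\omega\mathcal N+s$. The bracket equals $-t^2\langle W_\ell\rangle_\Phi$.

If $s<C_1t^2\varphi$, then $S_\ell\Phi=-(G_\ell-\overline{G_\ell})\Phi$, and $H_0-E_0\le\omega\mathcal N+s$ on this vector. The bracket is at most $-t^2\langle W_\ell\rangle_\Phi+\|\overline{T_\ell}\|^2/s$. By (8), the last term is at most

$$
Ct^2e^{-2g^2}/s\le Ct^2s\varphi^2\le Ct^4\varphi^3\le Ct^3\varphi^2 .
$$

Since $E_0-t^2\langle W\rangle_\Phi=E_{\rm eff}$, the proof of (10) is complete.

## 3. Results and discussions

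We first pass from the energy to the kinetic energy. For any ground state, the variational principle gives

$$
\frac{E(t-\delta t)-E(t)}\delta\le K\le\frac{E(t)-E(t+\delta t)}\delta ,\qquad 0<\delta<1 .
$$

The quantity $-E_{\rm eff}$ is a convex function of $t^2$. Its slope equals $A$ for $t^2<s/(C_1\varphi)$, by (11), and never exceeds the largest eigenvalue $A^*$ of $W$. For $t\varphi\le\frac14$ we choose $\delta=(t\varphi)^{1/2}$ and obtain from (10)

$$
2t^2A-r\le K\le2t^2A^*+r,\qquad r=CN_bt^2\varphi\,(t\varphi)^{1/2}. \tag{22}
$$

If also $s\ge4C_1t^2\varphi$, the slope is $A$ throughout the interval used, so that

$$
|K-2t^2A|\le r . \tag{23}
$$

Since $\varphi\le1/s$, both conditions hold whenever $s\ge Ct$. In particular $K\to0$ as $U\to\infty$.

Two lattice constants enter the results. Let $A_{\rm M}$ be the largest eigenvalue of $\sum_\ell(1-4\,\mathbf S_x\cdot\mathbf S_y)$ for spins $\frac12$. Let $A_{\rm bp}$ be the maximum of $\sum_\ell(1-q_xq_y)$ over $q_x=\pm1$ with $\sum_xq_x=0$. Averaging over these assignments shows that $A_{\rm bp}\ge N_b$.

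The number $A_{\rm M}$ is also the largest eigenvalue of $\sum_\ell D_\ell$ on the whole electronic space. To see this, take a state with definite $q_x$ and replace each site with $q_x=\pm1$ by a spin with $S^z_x=\pm\frac12$. Only the bonds between a replaced and an unreplaced site change their value. This change reverses sign when all the new spins are reversed, so one of the two choices does not lower the total. Consequently

$$
\begin{gathered}
N_b\le A_{\rm bp}\le A_{\rm M},\qquad A^*\le f_1A_{\rm M}+CN_bf_2,\\
A=f_1A_{\rm M}\ \ \text{(Mott side)},\qquad 0\le A-f_1A_{\rm bp}\le CN_bf_2\ \ \text{(bipolaron side)}.
\end{gathered}\tag{24}
$$

*Doubling of the kinetic energy.* Let $\rho=t/E_p$ be smaller than a constant depending only on $z$. Then on every lattice, and for every $\omega>0$,

$$
\boxed{\ K(U_*)\ge(2-C\rho^{1/5})\,K(0),\qquad U_*=(2-\rho^{1/5})E_p\ } \tag{25}
$$

To prove this, we first show that the product $\Delta A$ is a non-increasing function of $s$ on the bipolaron side. Equation (7) says that $f_1=\mathbb E\,(s+\nu)^{-1}$, where $\nu/\omega$ is a Poisson variable of mean $2g^2$. For $s<s'$, the ratio $(s'+\nu)/(s+\nu)$ is decreasing and convex in $\nu$. Chebyshev's inequality for two decreasing functions, followed by Jensen's inequality, gives

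$$
f_1(s)\ge f_1(s')\;\mathbb E\,\frac{s'+\nu}{s+\nu}\ge f_1(s')\,\frac{s'+2E_p}{s+2E_p}.
$$

Thus $\Delta f_1$ is non-increasing. So is $\Delta f_2$, because both $\Delta/s$ and

$$
sf_2=\int_0^\infty\exp\left[-y-2g^2(1+e^{-\omega y/s})\right]dy
$$

decrease with $s$. In the basis of pair configurations, $\Delta W$ therefore has non-negative entries that do not increase with $s$. Its largest eigenvalue $\Delta A$ does not increase either.

The values $U=U_*$ and $U=0$ correspond to $s=\rho^{1/5}E_p$ and $s=2E_p$. The ratio of the two values of $A$ is thus at least $4/(2+\rho^{1/5})$. At both points (23) applies, and $\varphi\le1/s$ gives $r\le CN_b\rho^{1/5}t^2/E_p$. By (8) and (24), the main term $2t^2A$ is at least $N_bt^2/(2E_p)$. This proves (25).

*Shape and height of the peak.* Suppose in addition that $g^2\ge4\ln(1/\rho)$. This holds for all $\omega\le t$ once $E_p\ge9t$, and for any fixed $t/\omega$ once $g$ is large.

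If $s<\rho^2t$, we raise the coefficient $s$ in $H_0$ to $\rho^2t$. This changes the ground-state energy by at most $N_bt^3/E_p^2$, whatever the hopping. The change is within the error in (10), so (22) holds for the original $K$ with the coefficients evaluated at the raised value. We may therefore assume $s\ge\rho^2t$, and this also covers $U=2E_p$.

Equation (8) now gives $\varphi\le5/\Delta$ and $f_2\le\rho^4\varphi$. For $f_1$ we use the identity

$$
f_1-\frac1\Delta=\frac1{\Delta^2}\,\mathbb E\,\frac{(\nu-2E_p)^2}{s+\nu}. \tag{26}
$$

The variable $\nu$ is the phonon energy in the coherent state $e^{ik\cdot p}$, so $\mathbb E(s+\nu)^{-2}=\overline{|\gamma|^2}\le\varphi^2$. Also $\mathbb E(\nu-2E_p)^4\le(4E_p\omega)^2$ for $2g^2\ge1$. By the Cauchy–Schwarz inequality, (26) lies between 0 and $\varphi/g^2$.

With $\epsilon=\rho^{1/2}+g^{-2}$, Eqs. (22)–(24) become

$$
K=[1+O(\epsilon)]\times
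\begin{cases}
\dfrac{2t^2A_{\rm bp}}{4E_p-U}, & 0\le U\le2E_p-C_2t^2/E_p,\\[3mm]
\dfrac{2t^2A_{\rm M}}{U}, & U\ge2E_p .
\end{cases}\tag{27}
$$

In the remaining window, (22) places $K$ between $t^2A_{\rm bp}/E_p$ and $t^2A_{\rm M}/E_p$, to the same accuracy.

To leading order, $K$ thus doubles gradually as $U$ goes from 0 towards $2E_p$. It gains a further factor $A_{\rm M}/A_{\rm bp}$ within a window of width $O(t^2/E_p)$, and then decays as $1/U$. The second step is the strong-coupling form of the abrupt rise seen in Ref. [2]. The peak lies at $U=2E_p[1+O(\epsilon)]$, and

$$
\frac{\sup_{U\ge0}K(U)}{K(0)}=\frac{2A_{\rm M}}{A_{\rm bp}}\,[1+O(\epsilon)] . \tag{28}
$$

On a bipartite lattice with equal sublattices $A_{\rm bp}=2N_b$. The limiting factor in (28) is then $1-4e_{\rm H}$, where $e_{\rm H}$ is the ground-state energy per bond of the Heisenberg antiferromagnet. For two sites $e_{\rm H}=-\frac34$ and the factor is 4. For a long ring $e_{\rm H}\to\frac14-\ln2$ [16] and the factor is $4\ln2$.

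On a $z$-regular bipartite graph, Anderson's bound [17] is $\mathbf S_x\cdot\sum_{y}\mathbf S_y\ge-(z+2)/4$, with $y$ running over the neighbours of $x$. It limits the factor to $2+2/z$. Hence no constant larger than 2 can hold in (25) for all lattices, whatever the choice of $U_*$.

*The plateau.* For $s=U-2E_p\ge Ct$, and for any $g$ and $\omega$, Eqs. (23), (24) and (26) give

$$
K=2t^2A_{\rm M}f_1\left[1+O\big(Ut^{1/2}s^{-3/2}\big)\right],\qquad 0<Uf_1-1\le\frac{2E_p\,\omega}{Us}. \tag{29}
$$

For $t,\omega\ll U$, the kinetic energy is therefore independent of the coupling to leading order, as long as $2E_p/U$ stays below a fixed number less than 1. This is the flat region of Ref. [2], now on every lattice. Where (27) applies, the plateau extends up to $2E_p=U$, and beyond the drop $K$ decays algebraically in $g$.

*Two sites at arbitrary coupling.* For the model of Ref. [2], no strong-coupling assumption is needed. For all $t,\omega>0$ and $g_1\ne g_2$,

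$$
\frac{\partial K}{\partial U}>0\qquad\text{whenever } U\le V . \tag{30}
$$

Since $K\to0$ at large $U$, the maximum of $K$ always lies at a finite $U>V$.

For the proof we work in the sector $S^z=0$, which meets every spin multiplet. Let $Z_1,Z_2=\pm1$ label the sites of the up and the down electron, and let $X_1,X_2$ be the corresponding Pauli flips. Apart from a constant and the decoupled oscillator, the Hamiltonian is

$$
H_d=-tX+\tfrac12(U-V)Z_1Z_2-\frac{g\omega}{\sqrt2}(Z_1+Z_2)(d+d^\dagger)+\omega d^\dagger d,\qquad X=X_1+X_2 ,
$$

with a suitable choice of sign for the relative mode $d$. By the Perron–Frobenius theorem its ground state $\psi_0$ is unique, and is positive as a function of $Z_1,Z_2$ and the oscillator coordinate.

Take a second copy of the system, denoted by primes. Let $\Psi=\psi_0\otimes\psi_0$, and let $\mathcal H$ be $H_d+H_d'$ minus its ground-state energy. First-order perturbation theory for $\psi_0$ gives

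$$
\frac{\partial K}{\partial U}=\frac t2\int_0^\infty\big\langle(X'-X)\Psi,\;e^{-\tau\mathcal H}(Z_1Z_2-Z_1'Z_2')\Psi\big\rangle\,d\tau . \tag{31}
$$

For each electron and its copy we use the basis

$$
|1\rangle,|2\rangle=\frac{|{+-}\rangle\mp|{-+}\rangle}{\sqrt2},\qquad |3\rangle,|4\rangle=\frac{|{++}\rangle\pm|{--}\rangle}{\sqrt2},
$$

and write $Z_j^\pm=Z_j\pm Z_j'$. The operators $Z_j^-$, $X_j+X_j'$, $Z_j^+$ and $X_j'-X_j$ connect $1\leftrightarrow2$, $2\leftrightarrow3$, $3\leftrightarrow4$ and $4\leftrightarrow1$, respectively. Each of these matrix elements equals 2, and all others vanish. For the phonons we use the number states $N_\pm$ of $d_\pm=(d\pm d')/\sqrt2$.

The $e$-ph term of $\mathcal H$ is $-\frac12g\omega\sum_{j,\pm}Z_j^\pm(d_\pm+d_\pm^\dagger)$, and

$$
Z_1Z_2\pm Z_1'Z_2'=\tfrac12\left(Z_1^+Z_2^\pm+Z_1^-Z_2^\mp\right). \tag{32}
$$

For $U\le V$, all off-diagonal elements of $\mathcal H$ are therefore non-positive.

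Two parities are conserved: that of $N_+$ plus the number of electrons in state 4, and that of $N_-$ plus the number in state 1. Each of the four resulting blocks is connected when $t,g>0$. Indeed, both electrons can be moved to state 3 along the path 1–2–3–4, after which a round trip to 4 or to 1 changes $N_+$ or $N_-$ by $\pm2$. Hence $e^{-\tau\mathcal H}$ has strictly positive elements within each block. This follows from its Dyson series about the diagonal part, which converges because the couplings grow only as $\sqrt{N_\pm}$.

The overlap of $\Psi$ with the basis state $|3,3;0,0\rangle$ is $\frac12\sum_{Z_1,Z_2}\langle Z_1,Z_2;0|\psi_0\rangle^2>0$. So $\Psi$ is a positive multiple of $\lim_{\tau\to\infty}e^{-\tau\mathcal H}|3,3;0,0\rangle$. It is thus non-negative and lies in the even–even block, and $\Psi=e^{-\tau\mathcal H}\Psi$ makes it strictly positive there.

The operators $X'-X$ and $Z_1Z_2-Z_1'Z_2'$ have non-negative elements and reverse both parities. Neither vanishes on the even–even block. Applied to $\Psi$, they give non-negative, nonzero vectors in the odd–odd block. The integrand of (31) is therefore strictly positive, which proves (30).

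In summary, the second-order LF energy of the half-filled Holstein–Hubbard model has a remainder bounded uniformly in the lattice size and the phonon frequency. In the strong-coupling limit the Coulomb repulsion at least doubles the kinetic energy on every lattice. For a strongly narrowed band the enhancement factor is $2A_{\rm M}/A_{\rm bp}$. On two sites the initial rise occurs at every nonzero coupling. We have not evaluated the constants $C$, so the lattice results do not give numerical error bars at intermediate coupling. Nor do they decide whether the step near $U=2E_p$ is a true discontinuity on an infinite lattice, or whether the series of Ref. [2] converges.
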